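\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cc}{\circledast}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

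\title[Widths and bell-shaped kernels]{Widths of convolution classes with bell-shaped kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kolmogorov width, bell-shape, Pólya frequency function, completely monotone function, perfect spline, fractional derivative}
\subjclass[2020]{41A46, 42A10, 41A15, 26A33, 26A48}

\begin{abstract}
A nonnegative function is \emph{bell-shaped} if it vanishes at $\pm\infty$ and its $n$th derivative has exactly $n$ sign changes for all $n$. The exact widths of periodic convolution classes are known for kernels which do not increase the number of sign changes, and bell-shaped kernels in general lack this property. We prove that the classical formula nevertheless holds for every integrable weakly bell-shaped kernel $K$ and every $n$. The Kolmogorov, Gelfand and linear widths of dimensions $2n-1$ and $2n$, both in $C$ and in $L^1$, are equal to the uniform norm of the convolution of $K$ with $\sign \sin nx$, and trigonometric polynomials are optimal. This covers Bessel potentials of arbitrary order, all stable densities, and all two-sided completely monotone kernels. By a limiting argument we also find the widths of periodic Sobolev classes defined by the Weyl or Riesz derivative of any order $r > 0$.
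\end{abstract}

\maketitle

\section{Introduction}

\subsection{A short history of exact widths}

In 1936 Kolmogorov~\cite{kolmogorov} asked which subspace of a given dimension provides the best approximation to a given class of functions. For periodic functions whose derivative of integer order $r$ is bounded by one, Tikhomirov~\cite{tikhomirov} proved that in the uniform norm no subspace of dimension $2n-1$ does better than trigonometric polynomials of degree less than $n$. Even dimensions and the $L^1$ norm were treated later; we refer to the monographs~\cite{korneichuk,pinkus:book}. The proofs of the lower bounds count zeroes by means of Rolle's theorem. Accordingly, Pinkus~\cite{pinkus} extended the theory to classes of convolutions with \emph{cyclic variation diminishing} kernels, that is, kernels which do not increase the number of sign changes of periodic functions. Periodised Pólya frequency functions are the standard examples.

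This assumption is very restrictive. For instance, the Poisson kernel of the disc already violates it when the radius is $q = \tfrac17$; see~\cite{kushpel}. The problem of finding optimal subspaces for kernels which may increase oscillation has been studied since the 1980s, and it is stated in this form in~\cite{serdyuk}. The main tool has been Kushpel's condition $C_{y,2n}$, a sign condition on a fundamental spline with equally spaced knots~\cite{kushpel}. It is verified kernel by kernel, typically when the Fourier coefficients decay quickly or $n$ is large. For Poisson kernels it is known to hold for all $n$ if $q$ is at most about $0.2$ (Shevaldin~\cite{shevaldin:poisson}), and for all $q$ if $n$ exceeds an explicit bound depending on $q$ (Serdyuk and Bodenchuk~\cite{sb}, where further references can be found). For classes with a bounded fractional derivative, the error of best trigonometric approximation was found in full generality by Dzyadyk~\cite{dzyadyk}, and lower bounds for widths were studied by Shevaldin~\cite{shevaldin:frac,shevaldin:dokl}. To our knowledge, it has remained open whether trigonometric polynomials are optimal for every non-integer order.

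The purpose of this article is to solve the problem for all bell-shaped kernels, with no restriction on $n$. A smooth function $K \ge 0$ on $\R$ is \emph{bell-shaped} if it tends to zero at $\pm\infty$ and $K^{(n)}$ has exactly $n$ sign changes for $n = 0, 1, 2, \ldots$\, A possibly non-smooth function is \emph{weakly bell-shaped} if its convolution with every Gaussian density is bell-shaped. This class contains all bell-shaped functions and all Pólya frequency functions, but also many kernels with heavy tails or with algebraic singularities. Its structure was determined by Kwaśnicki~\cite{kwasnicki} and by Kwaśnicki and Simon~\cite{ks}.

\subsection{Main results}

We begin with the necessary definitions. All functions are real-valued. We write $C$ and $L^p$ for the usual spaces of $2\pi$-periodic functions, with norms taken over one period, and we let $X_\infty = C$ and $X_1 = L^1$. By $\cT_{n-1}$ we denote the space of trigonometric polynomials of degree at most $n-1$. For a subset $\cK$ of a normed space $X$, the \emph{Kolmogorov}, \emph{Gelfand} and \emph{linear widths} are, respectively,
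\[
 d_N = \inf_{Y} \sup_{f \in \cK} \dist(f, Y), \qquad d^N = \inf_Z \sup_{f \in \cK \cap Z} \|f\|, \qquad \delta_N = \inf_\Lambda \sup_{f \in \cK} \|f - \Lambda f\| .
\]
Here $Y$ is a subspace of dimension at most $N$, $Z$ is a closed subspace of codimension at most $N$, and $\Lambda$ is a bounded linear operator of rank at most $N$.

For $\Phi, h \in L^1$ we write $\Phi \cc h(x) = \int_0^{2\pi} \Phi(x-t) h(t) dt$. If $K$ is integrable over $\R$, then $K^\circ(x) = \sum_{j \in \Z} K(x + 2\pi j)$ is its periodisation, and so $K^\circ \cc h$ is the usual convolution $K * h$ on $\R$. Convolution classes appear in the literature in two variants, with and without a free additive constant. In order to treat both at once, we let $V$ be either $\{0\}$ or the space of constant functions, and we define
\[
 \cK_p(\Phi, V) = \{ v + \Phi \cc h : v \in V, \; h \perp V, \; \|h\|_p \le 1 \} .
\]
Finally, we set
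\[
 h_n(x) = \sign \sin nx, \qquad M_n(K) = \|K * h_n\|_\infty .
\]

\begin{theorem}
\label{thm:main}
Suppose that $K$ is an integrable weakly bell-shaped function, $n \ge 1$, $p \in \{1, \infty\}$, and $V$ is as above. Then the widths of $\cK_p(K^\circ, V)$ in $X_p$ satisfy
\[
 d_N = d^N = \delta_N = M_n(K) \qquad \text{for $N = 2n-1$ and $N = 2n$.}
\]
The space $\cT_{n-1}$ is optimal for $d_N$, and a Fourier multiplier with values in $\cT_{n-1}$ is optimal for $\delta_N$.
\end{theorem}

The lower bounds follow from an extremal property of equally spaced knots. Let $\cH_n$ be the set of $2\pi$-periodic step functions with values $\pm 1$ and with at most $2n$ jumps per period. The functions $K * h$ with $h \in \cH_n$ are the analogues of perfect splines.

\begin{theorem}
\label{thm:knots}
Suppose that $K$ is an integrable weakly bell-shaped function and $h \in \cH_n$. Then $\|K * h\|_\infty \ge M_n(K)$. If $h$ has mean value zero, then in fact $\|K * h - v\|_\infty \ge M_n(K)$ for every $v \in \R$.
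\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}.

\begin{remark}
Unimodality, or even log-concavity, of $K$ would not be enough. If $K$ is the indicator of an interval of length $2\pi/n$, then $M_n(K) = 0$. However, the corresponding classes are infinite-dimensional, and so their Kolmogorov widths are positive.
\end{remark}

For $r > 0$ and $\beta \in \R$, let $\Phi_{r,\beta}(x) = \pi^{-1} \sum_{j = 1}^\infty j^{-r} \cos(jx - \tfrac{\beta\pi}{2})$. The \emph{Weyl--Nagy class} $W^r_{\beta,p}$ is the class $\cK_p(\Phi_{r,\beta}, V)$, with $V$ the space of constants. It is defined by a bound on the Weyl derivative of order $r$ when $\beta = r$, and on the Riesz derivative when $\beta = 0$. It depends on $\beta$ only modulo $2$. The next result is proved in Section~\ref{sec:weyl}.

\begin{theorem}
\label{thm:weyl}
Suppose that $r > 0$, $|\beta| \le r$, $n \ge 1$ and $p \in \{1, \infty\}$. Then for $N = 2n-1$ and $N = 2n$ the widths of $W^r_{\beta,p}$ in $X_p$ are given by
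\[
 d_N = d^N = \delta_N = \frac{4}{\pi n^r} \max_{x \in \R} \biggl| \sum_{j = 0}^\infty \frac{\sin((2j+1)x - \tfrac{\beta\pi}{2})}{(2j+1)^{r+1}} \biggr| ,
\]
and $\cT_{n-1}$ is optimal. In particular, this holds for Weyl and Riesz derivatives of every order $r > 0$, and for every $\beta \in \R$ when $r \ge 1$.
\end{theorem}

\begin{remark}
Our method says nothing about the remaining parameters $0 < r < |\beta| \le 1$, about Poisson kernels with a nontrivial phase, or about widths in $L^q$ with $1 < q < \infty$.
\end{remark}

The passage from Theorem~\ref{thm:knots} to widths is a standard application of Borsuk's theorem, and the upper bound is obtained by classical means. The new ingredient is the proof of Theorem~\ref{thm:knots}, in which we do not count the zeroes of $K * h$ at all. Let us describe it, in the scale where the square wave has half-period $1$.

Kwaśnicki and Wszoła~\cite{kw} proved that a bell-shaped function sampled along a lattice is the convolution of a Pólya frequency sequence and a sequence which is completely monotone in both directions. We use a factorisation of this kind for one particular lattice, and we additionally control the signs between the lattice points. After most of the Pólya frequency factor has been divided out, what remains is a kernel with completely monotone tails, plus an error term which has a favourable sign (Proposition~\ref{prop:compare}). As a result, if $K * h$ is too small, then a certain potential $b * f$ of the function $f(t) = \tfrac12 (h(t) + h(t+1))$ has sign opposite to that of $f$ wherever $h$ has no jump in $(t, t+1)$. On the other hand, convolution with $b$ is accretive in $L^1$ (Lemma~\ref{lem:accretive}). This forces long intervals of constancy of $h$ to be compensated by short ones, and so $h$ has too many jumps.

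\subsection{Examples}

Let $\hat K(\xi) = \int_{\R} e^{-i\xi t} K(t) dt$. Theorem~\ref{thm:main} applies to the following kernels:
\begin{itemize}[leftmargin=2.5em]
\item integrable functions $K$ such that both $K(t)$ and $K(-t)$ are completely monotone on $(0,\infty)$, for instance $e^{-|t|^\alpha}$ with $0 < \alpha \le 1$, or $(1 + |t|)^{-\alpha}$ with $\alpha > 1$;
\item Bessel potentials, $\hat K(\xi) = (1 + \xi^2)^{-r/2}$, and gamma densities, $\hat K(\xi) = (1 + i\xi)^{-r}$, for every $r > 0$ (see Section~\ref{sec:weyl});
\item densities of all stable distributions~\cite{kwasnicki}, and in particular the kernels of fractional heat semigroups, $\hat K(\xi) = e^{-t|\xi|^\alpha}$, where $t > 0$ and $0 < \alpha \le 2$;
\item the functions $(1 + t^2)^{-\alpha}$ with $\alpha > \tfrac12$, and $t^{-\alpha} e^{-1/t} \ind_{(0,\infty)}(t)$ with $\alpha > 1$; see~\cite{ks}.
\end{itemize}

\begin{example}[bounded harmonic functions]
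The Cauchy density with $\hat K(\xi) = q^{|\xi|}$, $0 < q < 1$, periodises to the Poisson kernel of the disc, and
\[
 K * h_n(x) = \frac{2}{\pi} \arctan \frac{2 q^n \sin nx}{1 - q^{2n}} .
\]
Consider the restrictions to the circle of radius $q$ of harmonic functions bounded by one in the unit disc. By Theorem~\ref{thm:main}, the widths of this class of dimensions $2n-1$ and $2n$ are equal to $\tfrac{4}{\pi} \arctan q^n$, for all $q$ and all $n$.
\end{example}

\subsection{Organisation of the paper}

Section~\ref{sec:pre} collects auxiliary results on bell-shaped functions (Section~\ref{sec:bell}), sign changes (Section~\ref{sec:sign}), Pick functions (Section~\ref{sec:pick}), generating functions (Section~\ref{sec:gen}) and widths (Section~\ref{sec:borsuk}). In Section~\ref{sec:proof} we prove the upper bound first, and then we turn to the more difficult Theorem~\ref{thm:knots}. Fractional derivatives are the subject of Section~\ref{sec:weyl}.

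\section{Preliminaries}
\label{sec:pre}

For $p \in \R \setminus \{0\}$ we denote by
\[
 \rho_p(t) = |p| e^{-pt} \ind_{\{pt > 0\}}
\]
the exponential density on the positive or the negative half-line. Its two-sided Laplace transform is $p/(p + \lambda)$. We write $\check f(t) = f(-t)$ and $\chi(t) = \sign \sin \pi t$.

\subsection{Bell-shaped functions and elementary kernels}
\label{sec:bell}

A \emph{Pólya frequency distribution} is a weak limit of translates of finite convolutions of the densities $\rho_p$; point masses are included. By Schoenberg's theorem, its Fourier transform has no real zeroes. A measure $A$ on $\R$ is \emph{absolutely monotone-then-completely monotone} if it is the sum of a nonnegative multiple of $\delta_0$ and a function $A(t)$ such that $A(t)$ and $A(-t)$ are completely monotone on $(0,\infty)$. If $A$ is finite, then, by Bernstein's theorem, it is a mixture of $\delta_0$ and the densities $\rho_p$. We rely on the following result; see Theorems~1.1 and~1.3 and Section~1.2 in~\cite{ks}.

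\begin{theorem}[\cite{kwasnicki,ks}]
\label{thm:ks}
A nonzero integrable function $K$ is weakly bell-shaped if and only if $K = P * A$, where $P$ is a Pólya frequency distribution and $A$ is a finite absolutely monotone-then-completely monotone measure.
\end{theorem}

\begin{definition}
An \emph{exponential sum} is a function
\begin{equation}
\label{eq:sum}
 A(t) = \sum_{s \in S} \alpha_s e^{-st} \ind_{\{st > 0\}} ,
\end{equation}
where $S \subseteq \R \setminus \{0\}$ is finite and nonempty, and $\alpha_s > 0$. An \emph{elementary kernel} is a function
\begin{equation}
\label{eq:elementary}
 k = \rho_{p_1} * \ldots * \rho_{p_m} * A ,
\end{equation}
where $m \ge 0$ and $A$ is an exponential sum such that $\sum_{s \in S} \alpha_s \sign s = 0$. The last condition means that $A$ extends continuously to $t = 0$, and we always use this extension.
\end{definition}

Note that reflections, dilations and positive multiples of elementary kernels are elementary.

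\begin{lemma}
\label{lem:approx}
If $K$ is an integrable weakly bell-shaped function, then $\hat K$ has no real zeroes, and there are translates $K_j$ of elementary kernels such that $K_j(t) dt$ converges weakly to $K(t) dt$. Furthermore, $K_j * h$ converges uniformly to $K * h$ for every periodic step function $h$. In particular, $M_n(K_j)$ converges to $M_n(K)$.
\end{lemma}

\begin{proof}
Write $K = P * A$ as in Theorem~\ref{thm:ks}. Since $\re \hat\rho_p > 0$, we have $\re \hat A > 0$, and so $\hat K$ is zero-free. The measure $A$ is a weak limit of exponential sums. Each of these can be made continuous by adding one more term with $|s|$ so large that its integral is as small as we please. Together with the definition of $P$, this gives $K_j$.

If $x_j \to x$, then $K_j(x_j - t) dt$ converges weakly to $K(x - t) dt$. Since $h$ is bounded and continuous almost everywhere, $K_j * h(x_j)$ converges to $K * h(x)$. By periodicity and continuity of $K * h$, the convergence is uniform.
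\end{proof}

\subsection{Sign changes}
\label{sec:sign}

Sign changes of periodic functions are counted cyclically, so that their number per period is even. Arguments of the following type are classical in the theory of $L^1$ approximation; compare~\cite{dzyadyk}.

\begin{lemma}
\label{lem:sign}
If $k$ is an elementary kernel and $T \in \cT_{n-1}$, then $k^\circ - T$ is nonzero almost everywhere, and it changes sign at most $2n$ times per period.
\end{lemma}

\begin{proof}
On each half-line $k$ is a linear combination of functions $t^j e^{-st}$, and so $k^\circ$ is real-analytic on $(0, 2\pi)$. It is not a trigonometric polynomial, because $\hat k$ is a nonzero rational function. This proves the first claim.

Convolution with $\rho_p$ maps $\cT_{n-1}$ onto itself. It does not increase the number of sign changes of a continuous periodic function $F$: if $U = \rho_p * F$, then $F(t) = p^{-1} e^{-pt} (e^{pt} U(t))'$, and Rolle's theorem applies. Hence, it suffices to consider $k = A$ given by~\eqref{eq:sum}. In this case
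\[
 A^\circ(t) = \sum_{s \in S} \frac{\alpha_s e^{-st}}{|1 - e^{-2\pi s}|} \qquad \text{for } t \in (0, 2\pi) .
\]
Let $D = d/dt$ and $\omega(t) = \sin \tfrac t2$. On $(0, 2\pi)$ we have
\[
 \mathcal D := D \prod_{l = 1}^{n-1} (D^2 + l^2) = \omega^{-2n} (\omega^2 D)^{2n-1} \omega^{2-2n} .
\]
Indeed, both sides are differential operators of order $2n-1$ with leading coefficient $1$. Both annihilate $\cT_{n-1}$, which is spanned by $\omega^{2n-2} \cot^j \tfrac t2$, $0 \le j \le 2n-2$. The function $\mathcal D(A^\circ - T)$ is a combination of the increasing functions $-s e^{-st}$ with positive coefficients, so it has at most one zero. By Rolle's theorem, $A^\circ - T$ has at most $2n$ zeroes in $(0, 2\pi)$. Thus, it changes sign at most $2n + 1$ times per period, and the number of sign changes is even.
\end{proof}

\subsection{Pick functions and accretivity}
\label{sec:pick}

A \emph{Pick function} is a holomorphic function in the upper complex half-plane with nonnegative imaginary part. The lemma below is a form of Kato's inequality. It reflects the known fact that exponential sums are resolvent densities of Lévy processes with completely monotone jumps; see~\cite{rogers}. We give a direct proof.

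\begin{lemma}
\label{lem:accretive}
Let $b$ be an exponential sum, let $f$ be a bounded function with period $\ell$, and let $w = b * f$. Suppose that $\gamma \in \R$, and that $\gamma = 0$ or $f$ has mean value zero. Then for every $\eta > 0$,
\[
 \int_0^\ell |w - \gamma| \le \int_0^\ell |w - \gamma + \eta f| .
\]
\end{lemma}

\begin{proof}
If $b$ is given by~\eqref{eq:sum}, then its Laplace transform is $B(\lambda) = \sum_{s \in S} \alpha_s \sign s / (s + \lambda)$. Therefore,
\[
 \Psi(\lambda) = \lambda (\eta + B(\lambda)) = \eta \lambda + \sum_{s \in S} \alpha_s \sign s - \sum_{s \in S} \frac{|s| \alpha_s}{s + \lambda}
\]
is a rational Pick function. All its zeroes are real, and $\Psi' > 0$ on $\R$ away from the poles. Let $\lambda_j$ be the zeroes of $\Psi$ other than $0$. The function $B/(\eta + B) = 1 - \eta\lambda/\Psi$ vanishes at infinity and is regular at $0$, so
\[
 \frac{B(\lambda)}{\eta + B(\lambda)} = \sum_j \frac{\eta}{\Psi'(\lambda_j)} \, \frac{\lambda_j}{\lambda_j - \lambda} .
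\]
This is the Laplace transform of the nonnegative function $\kappa = \sum_j \eta (\Psi'(\lambda_j))^{-1} \rho_{-\lambda_j}$, whose integral is $\vartheta = B(0)/(\eta + B(0)) < 1$. Comparing Fourier coefficients, we find that $\kappa * (w + \eta f) = w$. For $\gamma = 0$ this completes the proof.

If $f$ has mean value zero, then so does $w$. In this case consider the operator
\[
 u \mapsto \kappa * u + \frac{1 - \vartheta}{\ell} \int_0^\ell u .
\]
It is a contraction in the $L^1$ norm over a period, it preserves constants, and it maps $w - \gamma + \eta f$ to $w - \gamma$.
\end{proof}

\subsection{Generating functions of sampled kernels}
\label{sec:gen}

Fix an elementary kernel $k$, given by~\eqref{eq:sum} and~\eqref{eq:elementary}. Let $\beta_p(t) = e^{-pt} \ind_{(0,1)}(t)$. For either sign of $p$ we have
\begin{equation}
\label{eq:beta}
 \beta_p(t) = p^{-1} \bigl(\rho_p(t) - e^{-p} \rho_p(t-1)\bigr)
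\end{equation}
almost everywhere. For $l = 0, 1, \ldots, m$ we define
\[
 k_l = \beta_{p_1} * \ldots * \beta_{p_l} * A , \qquad G_l(t, z) = \sum_{j \in \Z} k_l(t + j) z^j ,
\]
and we write $G = G_m$. The series converges when $|z|$ is close to $1$, and
\begin{equation}
\label{eq:quasi}
 G_l(t + 1, z) = z^{-1} G_l(t, z) .
\end{equation}
The functions $G_l(\cdot, z)$ are analogues of Schoenberg's exponential splines~\cite{schoenberg}.

\begin{lemma}
\label{lem:gen}
The function $G(t, z)$ extends to a rational function of $z$, and it has the following properties.
\begin{enumerate}[label={\textup{(\alph*)}},leftmargin=2.5em]
\item\label{it:a} There are numbers $a_s > 0$ such that for every $t \in [0,1]$ the difference
\[
 G(t, z) - \sum_{s \in S} \frac{a_s e^{-st} \sign s}{1 - e^{-s} z}
\]
is a polynomial in $z$ of degree less than $m$ (equal to zero if $m = 0$).
\item\label{it:b} There is a continuous function $\zeta : (-\infty, 0) \to (0, m+1)$ such that $G(t, z) > 0$ whenever $z < 0$ and $\zeta(z) - 1 < t < \zeta(z)$.
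\item\label{it:c} We have $\zeta(z) \to 0$ as $z \to 0^-$, and $\zeta(z) \to m + 1$ as $z \to -\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the corresponding statements for $G_l$, with $m$ replaced by $l$, by induction. The argument has three steps.

\emph{Step 1.} Summation of geometric series shows that for $t \in [0,1]$,
\begin{equation}
\label{eq:g0}
 G_0(t, z) = \sum_{s \in S} \frac{\alpha_s e^{-st} \sign s}{1 - e^{-s} z} .
\end{equation}
For $l \ge 1$, with $p = p_l$, we have
\begin{equation}
\label{eq:rec}
 G_l(t, z) = \int_0^1 e^{-py} G_{l-1}(t - y, z) dy .
\end{equation}
By~\eqref{eq:quasi}, when $t \in [0,1]$ this can be written as
\begin{equation}
\label{eq:rec2}
 G_l(t, z) = \int_0^t e^{-py} G_{l-1}(t - y, z) dy + z \int_t^1 e^{-py} G_{l-1}(t - y + 1, z) dy .
\end{equation}
Since $e^{-s} z / (1 - e^{-s} z) = 1/(1 - e^{-s} z) - 1$, passing from $l - 1$ to $l$ multiplies $a_s$ by $\int_0^1 e^{(s-p)y} dy$, and raises the degree of the polynomial part by at most one. This proves~\ref{it:a}. Identities~\eqref{eq:quasi} and~\eqref{eq:rec} extend to all $z < 0$.

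We also claim that
\begin{equation}
\label{eq:ends}
 G_l(t, 0) < 0 \quad \text{and} \quad \lim_{z \to -\infty} z^{1-l} G_l(t, z) < 0 \qquad \text{for } t \in (0,1) .
\end{equation}
The function $\psi(y) = \sum_{s \in S} \alpha_s e^{-sy} \sign s$ is strictly decreasing, and $\psi(0) = 0$. For $l = 0$ the two quantities in~\eqref{eq:ends} are $\psi(t)$ and $-\psi(t-1)$, so they are negative. For $l \ge 1$ only the first integral in~\eqref{eq:rec2} contributes to the former quantity, and only the second one contributes to the latter. Our claim follows by induction.

\emph{Step 2.} Fix $z < 0$. By~\eqref{eq:g0}, $G_0(t, z)$ is strictly decreasing in $t \in [0,1]$, and by~\eqref{eq:quasi} its values at $0$ and $1$ have opposite signs. Hence, it has a unique zero $\zeta_0 \in (0,1)$. Using~\eqref{eq:quasi} again, we see that it is positive on $(\zeta_0 - 1, \zeta_0)$.

Suppose that $G_{l-1}(\cdot, z)$ is positive on $(\zeta_{l-1} - 1, \zeta_{l-1})$, and therefore negative on $(\zeta_{l-1}, \zeta_{l-1} + 1)$. By~\eqref{eq:rec}, $G_l(\zeta_{l-1}, z) > 0$, and so $G_l(\zeta_{l-1} + 1, z) < 0$. Furthermore,
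\[
 \frac{\partial}{\partial t} \bigl(e^{pt} G_l(t, z)\bigr) = (1 - e^{-p} z) e^{pt} G_{l-1}(t, z) < 0 \qquad \text{for } t \in (\zeta_{l-1}, \zeta_{l-1} + 1) .
\]
Thus, $G_l(\cdot, z)$ has exactly one zero $\zeta_l$ in $(\zeta_{l-1}, \zeta_{l-1} + 1)$, and it is positive on $(\zeta_l - 1, \zeta_l)$. Clearly, $0 < \zeta_l < l + 1$. Each $\zeta_l$ is the unique zero in the corresponding interval, and it is a sign change of a jointly continuous function. It therefore depends continuously on $z$, and~\ref{it:b} is proved.

\emph{Step 3.} Fix $t \in (0,1)$. By~\eqref{eq:ends} and~\eqref{eq:quasi}, for all $l$ we have $G_l(t, z) < 0$ if $z < 0$ is close to $0$, and $G_l(t + l, z) = z^{-l} G_l(t, z) > 0$ if $z$ is close to $-\infty$.

In the former case $\zeta_0 < t$. If $\zeta_{l-1} < t$, then $\zeta_l < t + 1$, and $\zeta_l \ge t$ would imply $G_l(t, z) \ge 0$. Hence, $\zeta_l < t$ for all $l$.

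In the latter case $\zeta_0 > t$. If $\zeta_{l-1} > t + l - 1$, then $\zeta_l > t + l - 1$, and $\zeta_l \le t + l$ would imply $G_l(t + l, z) \le 0$. Hence, $\zeta_l > t + l$ for all $l$. Since $t \in (0,1)$ was arbitrary, \ref{it:c} follows.
\end{proof}

\subsection{Widths and Borsuk's theorem}
\label{sec:borsuk}

The next result is standard; see~\cite{makovoz,pinkus} and Chapter~V of~\cite{pinkus:book}. It is usually stated under additional assumptions on the kernel, so we include the proof.

\begin{proposition}
\label{prop:widths}
Suppose that $\Phi \in L^1$ and $M \ge 0$ satisfy the following conditions:
\begin{enumerate}[label={\textup{(\roman*)}},leftmargin=2.5em]
\item\label{it:w1} $\|\Phi - T\|_1 \le M$ for some $T \in \cT_{n-1}$;
\item\label{it:w2} $\|\Phi \cc h - v\|_\infty \ge M$ whenever $h \in \cH_n$, $h \perp V$ and $v \in V$;
\item\label{it:w3} the $j$th Fourier coefficient of $\Phi$ is nonzero for $0 < |j| < n$, and also for $j = 0$ if $V = \{0\}$.
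\end{enumerate}
Then for $p \in \{1, \infty\}$ the widths $d_N, d^N, \delta_N$ of $\cK_p(\Phi, V)$ in $X_p$, with $N \in \{2n-1, 2n\}$, are all equal to $M$. The space $\cT_{n-1}$ is optimal, and so is a Fourier multiplier with values in $\cT_{n-1}$.
\end{proposition}

\begin{proof}
By~\ref{it:w3}, there is a Fourier multiplier $\Lambda$ with values in $\cT_{n-1}$ such that $\Lambda(v + \Phi \cc h) = v + T \cc h$ whenever $v \in V$ and $h \perp V$. By~\ref{it:w1} and Young's inequality, $\delta_{2n-1} \le M$. All widths are nonincreasing in $N$, and $d_N, d^N \le \delta_N$. It remains to prove that $d_{2n} \ge M$ and $d^{2n} \ge M$. Observe that~\ref{it:w2} also holds for $\check\Phi$.

For $y$ in the unit sphere of $\R^{2n+1}$, divide $[0, 2\pi)$ into consecutive intervals of lengths $2\pi y_i^2$, and let $g_y$ be equal to $\sign y_i$ on the $i$th interval. Then $g_y \in \cH_n$. The maps $y \mapsto g_y \in L^1$ and $y \mapsto \Phi \cc g_y \in C$ are odd and continuous. By Borsuk's theorem, every odd continuous map from this sphere to a space of dimension at most $2n$ has a zero. Below we may assume that $Y \supseteq V$ and $Z \cap V = \{0\}$, for otherwise the suprema in the definitions of widths are infinite.

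\emph{Step 1.} Let $Y = V \oplus Y'$ be a subspace of $C$ of dimension at most $2n$. For $1 < q < \infty$, the best approximation from $Y$ in $L^q$ is an odd continuous map. Thus, for some $y$ we have $g_y \perp V$, and the best approximation to $\Phi \cc g_y$ has no component in $Y'$; that is, it is an element $v$ of $V$. Then
\[
 \dist_C(\Phi \cc g_y, Y) \ge (2\pi)^{-1/q} \|\Phi \cc g_y - v\|_q .
\]
Let $q \to \infty$ along a sequence for which $y$ and $v$ converge. By~\ref{it:w2}, we obtain
\begin{equation}
\label{eq:borsuk}
 \sup \{ \dist_C(\Phi \cc g, Y) : g \in \cH_n, \; g \perp V \} \ge M .
\end{equation}
Hence, $d_{2n} \ge M$ for $p = \infty$.

\emph{Step 2.} Let $Y \subseteq L^1$ have dimension at most $2n$, and choose $y$ so that $g_y \perp Y$. Then $\dist_{L^1}(\Phi \cc h, Y) \ge \int_0^{2\pi} h \, (\check\Phi \cc g_y)$. The supremum of the right-hand side over $h \perp V$ with $\|h\|_1 \le 1$ is $\dist_C(\check\Phi \cc g_y, V)$, which is at least $M$. Hence, $d_{2n} \ge M$ for $p = 1$.

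\emph{Step 3.} Let $Z \subseteq C$ be a closed subspace of codimension at most $2n$. Then $Z + V$ has codimension at most $2n - \dim V$, and so for some $y$ we have $g_y \perp V$ and $\Phi \cc g_y \in Z + V$. By~\ref{it:w2}, $d^{2n} \ge M$ for $p = \infty$.

\emph{Step 4.} Let $Z \subseteq L^1$ be a closed subspace of codimension at most $2n$. Then $Z + V$ is the annihilator of a space $U \subseteq L^\infty$ of dimension at most $2n - \dim V$. Let $Y = V + \check\Phi \cc U$. If $h \perp Y$ and $\|h\|_1 \le 1$, then for some $v \in V$ the function $f = \Phi \cc h - v$ belongs to $\cK_1(\Phi, V) \cap Z$. For every $g \in \cH_n$ with $g \perp V$ we have $\|f\|_1 \ge \int_0^{2\pi} h \, (\check\Phi \cc g)$. The supremum of the right-hand side over all such $h$ is $\dist_C(\check\Phi \cc g, Y)$. By~\eqref{eq:borsuk}, applied to $\check\Phi$, we conclude that $d^{2n} \ge M$ for $p = 1$.
\end{proof}

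\section{Proof of the main result}
\label{sec:proof}

We verify the assumptions of Proposition~\ref{prop:widths} for $\Phi = K^\circ$ and $M = M_n(K)$. Condition~\ref{it:w3} is contained in Lemma~\ref{lem:approx}. Condition~\ref{it:w1} is Proposition~\ref{prop:upper} below, and condition~\ref{it:w2} is Theorem~\ref{thm:knots}. Thus, Theorem~\ref{thm:main} follows once these two results are established.

\subsection{Trigonometric approximation of the kernel}

We start with the easier part.

\begin{proposition}
\label{prop:upper}
If $K$ is an integrable weakly bell-shaped function, then there is $T \in \cT_{n-1}$ such that $\|K^\circ - T\|_1 \le M_n(K)$.
\end{proposition}

\begin{proof}
Suppose first that $K$ is elementary. Let $T$ be a best approximation to $K^\circ$ from $\cT_{n-1}$ in $L^1$, and let $g = \sign(K^\circ - T)$. By Lemma~\ref{lem:sign}, $g$ is equal almost everywhere to an element of $\cH_n$. Since $K^\circ - T \ne 0$ almost everywhere, minimality implies that $g \perp \cT_{n-1}$.

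Every element of $\cH_{n-1}$ is the sign of an element of $\cT_{n-1}$. Thus, $g$ has exactly $2n$ jumps per period, and one of its intervals of constancy, say $I$, has length at most $\pi/n$. Let $h$ be a translate of $h_n$ which agrees with $g$ on $I$. If we change the sign of $g$ on $I$, we obtain an element of $\cH_{n-1}$, which is the sign of some $T' \in \cT_{n-1}$. We have $(g - h) T' \ge 0$ and $g - h \perp T'$, and so $g = h$ almost everywhere. Consequently,
\[
 \|K^\circ - T\|_1 = \int_0^{2\pi} (K^\circ - T) h = \int_0^{2\pi} K^\circ h \le M_n(K) .
\]

In the general case, take $K_j$ from Lemma~\ref{lem:approx} and the corresponding polynomials $T_j$. These are bounded in $L^1$, so a subsequence converges to some $T \in \cT_{n-1}$. It remains to note that the total variation norm is lower semicontinuous under weak convergence.
\end{proof}

\subsection{Comparison with an exponential sum}

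The next result removes the Pólya frequency factor from an elementary kernel. We denote
\[
 M(k) = \sup_{x \in \R} \biggl| \int_\R k(x + t) \chi(t) dt \biggr| .
\]

\begin{proposition}
\label{prop:compare}
Let $k$ be an elementary kernel. There are a number $x_0 \in \R$, a nonzero summable real sequence $(c_j : j \in \Z)$ and an exponential sum $b$ such that the function
\[
 g(t) = \sum_{j \in \Z} c_j k(x_0 + t - j)
\]
satisfies
\begin{equation}
\label{eq:compare1}
 \int_\R g(t) \chi(t) dt = M(k) \sum_{j \in \Z} |c_j|
\end{equation}
and
\begin{equation}
\label{eq:compare2}
 \chi(t) \bigl( g(t) - b(t) - b(t-1) \bigr) \le 0 \qquad \text{for } t \in \R \setminus [0,1] .
\end{equation}
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:gen}, and we split the proof into four steps.

\emph{Step 1.} Write $\zeta(-1) = \tau + J$, where $\tau \in (0,1]$ and $J$ is an integer, and set $x_0 = \tau - 1$. Let $d = m$ if $\tau < 1$, and $d = m - 1$ if $\tau = 1$. Thus, $d$ is the largest integer with $\tau + d < m + 1$, and $0 \le J \le d$. We use Lemma~\ref{lem:gen} and apply the intermediate value theorem repeatedly on either side of $-1$. This gives numbers
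\[
 0 > z_0 > z_1 > \ldots > z_d \qquad \text{such that} \qquad z_J = -1, \quad \zeta(z_i) = \tau + i .
\]
By Lemma~\ref{lem:gen}\ref{it:b} and~\eqref{eq:quasi},
\begin{equation}
\label{eq:signg}
 \sign G(t, z_i) = (-1)^i \chi(t - x_0) \qquad \text{for } t \in \R .
\end{equation}
Define $Q(z) = \prod_{i \ne J} (z - z_i)$. This polynomial has degree $d$, it is positive on $(0, \infty)$, and it has no zeroes on the unit circle. Furthermore,
\begin{equation}
\label{eq:signq}
 \sign Q(-1) = (-1)^J , \qquad \sign Q'(z_i) = \begin{cases} (-1)^i & \text{if } i < J, \\ (-1)^{i-1} & \text{if } i > J . \end{cases}
\end{equation}

\emph{Step 2.} We define $c_j$ by the Laurent expansion on the unit circle
\[
 \Gamma(z) = \frac{1}{Q(z)} \prod_{l = 1}^m \frac{1 - e^{-p_l} z}{p_l} = \sum_{j \in \Z} c_j z^j .
\]
For $|z| = 1$ we have
\begin{equation}
\label{eq:geometric}
 \frac{1}{z - z_i} = -\sum_{j \ge 0} z_i^{-j-1} z^j \quad \text{if } i > J , \qquad \frac{1}{z - z_i} = \sum_{j < 0} z_i^{-j-1} z^j \quad \text{if } i < J .
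\end{equation}
Thus, every factor of $\Gamma$ has coefficients of alternating signs, and so does $\Gamma$ itself. In particular, $|\Gamma(-1)| = \sum_j |c_j| > 0$. Let $\tilde g(t) = \sum_j c_j k(t - j)$, so that $g(t) = \tilde g(x_0 + t)$. By~\eqref{eq:beta},
\begin{equation}
\label{eq:gtilde}
 \sum_{j \in \Z} \tilde g(t + j) z^j = \frac{G(t, z)}{Q(z)} \qquad \text{for } |z| = 1 .
\end{equation}

\emph{Step 3.} Since $\chi(t + 1) = -\chi(t)$, for every $x \in \R$ we have
\[
 \Gamma(-1) \int_\R k(x + t) \chi(t) dt = \int_\R \tilde g(x + t) \chi(t) dt = \int_x^{x+1} \frac{G(t, -1)}{Q(-1)} \, dt .
\]
The absolute value of the last integrand has period $1$. By~\eqref{eq:signg} and~\eqref{eq:signq}, this integrand is positive on $(x_0, x_0 + 1)$. Hence, the last integral is positive at $x = x_0$, and its absolute value is largest there. It follows that its value at $x_0$ is $|\Gamma(-1)| M(k)$, which is~\eqref{eq:compare1}.

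\emph{Step 4.} By Lemma~\ref{lem:gen}\ref{it:a}, for $t \in [0,1]$ we have the partial fraction decomposition
\[
 \frac{G(t, z)}{Q(z)} = \sum_{s \in S} \frac{a_s}{Q(e^s)} \, \frac{e^{-st} \sign s}{1 - e^{-s} z} + \sum_{i \ne J} \frac{G(t, z_i)}{Q'(z_i)} \, \frac{1}{z - z_i} + \theta(t) .
\]
If $\tau < 1$, then $Q$ has degree $m$, and so $\theta = 0$. If $\tau = 1$, then the term $\theta(t)$ may be present, but it only affects the values of $\tilde g$ on $[0,1] = [x_0, x_0 + 1]$. We expand the right-hand side into a Laurent series on the unit circle and compare it with~\eqref{eq:gtilde}. By~\eqref{eq:geometric} and~\eqref{eq:quasi},
\begin{align*}
 \tilde g(t) & = \sum_{s > 0} \frac{a_s}{Q(e^s)} \, e^{-st} - \sum_{i > J} \frac{G(t, z_i)}{z_i Q'(z_i)} && \text{for } t > x_0 + 1 , \\
 \tilde g(t) & = \sum_{s < 0} \frac{a_s}{Q(e^s)} \, e^{-st} + \sum_{i < J} \frac{G(t, z_i)}{z_i Q'(z_i)} && \text{for } t < x_0 .
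\end{align*}
Recall that $z_i < 0$. By~\eqref{eq:signg} and~\eqref{eq:signq}, in both lines each term which involves $z_i$, taken with the sign that precedes the sum, has sign $-\chi(t - x_0)$. Now let
\[
 b(t) = \sum_{s \in S} \frac{a_s e^{-s x_0}}{(1 + e^s) Q(e^s)} \, e^{-st} \ind_{\{st > 0\}} .
\]
This is an exponential sum. For $t \notin [0,1]$, the sum over $s$ in the above expression for $\tilde g(x_0 + t)$ is equal to $b(t) + b(t-1)$. This proves~\eqref{eq:compare2}.
\end{proof}

\subsection{Extremality of equally spaced knots}

We first prove a rescaled version of Theorem~\ref{thm:knots}, for elementary kernels and for step functions whose jumps have density less than one.

\begin{theorem}
\label{thm:core}
Let $k$ be an elementary kernel. Suppose that $h$ is a step function with values $\pm 1$, with period $\ell$, and with $\nu < \ell$ jumps per period. Let $v \in \R$, and assume that $v = 0$ or $h$ has mean value zero. Then the function
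\[
 u(x) = \int_\R k(x + t) h(t) dt
\]
satisfies $\|u - v\|_\infty \ge M(k)$.
\end{theorem}

\begin{proof}
Suppose, on the contrary, that $\|u - v\|_\infty < M(k)$. Let $x_0, c_j, g, b$ be as in Proposition~\ref{prop:compare}, and define
\[
 f(a) = \frac{h(a) + h(a+1)}{2} , \qquad w(a) = \int_\R b(t) f(a + t) dt , \qquad \gamma = \frac{v}{2} \sum_{j \in \Z} c_j .
\]
Note that $w = \check b * f$, that $\check b$ is an exponential sum, and that $\gamma = 0$ or $f$ has mean value zero. We reach a contradiction in three steps.

\emph{Step 1.} Let $N(a)$ be the number of jumps of $h$ in $(a, a+1)$, and let
\[
 E = \{a \in [0, \ell) : N(a) = 0\} , \qquad E' = \{a \in [0, \ell) : N(a) \in \{2, 4, 6, \ldots\}\} .
\]
Apart from finitely many points, $|f| = 1$ on $E \cup E'$ and $f = 0$ on the rest of $[0, \ell)$. We have $\int_0^\ell N(a) da = \nu$ and $1 - N \le \ind_E - \ind_{E'}$. Therefore,
\begin{equation}
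\label{eq:count}
 |E| - |E'| \ge \ell - \nu > 0 .
\end{equation}

\emph{Step 2.} We claim that
\begin{equation}
\label{eq:opposite}
 f(a) (w(a) - \gamma) < 0 \qquad \text{for almost every } a \in E .
\end{equation}
Let $a \in E$ be such that $h$ is continuous at $a$ and $a + 1$. Then $h$ is equal to $\sigma = f(a)$ on $(a, a+1)$, and so the function
\[
 \Delta(t) = \sigma h(a + t) - \chi(t)
\]
vanishes on $(0,1)$. By our assumption and~\eqref{eq:compare1},
\[
 \int_\R \Delta(t) g(t) dt = \sigma \sum_{j \in \Z} c_j u(x_0 - a - j) - M(k) \sum_{j \in \Z} |c_j| < \sigma v \sum_{j \in \Z} c_j = 2 \sigma \gamma .
\]
Since $|h| = 1$, we have $\chi \Delta \le 0$ almost everywhere. Together with~\eqref{eq:compare2}, this shows that $\Delta(t) (g(t) - b(t) - b(t-1)) \ge 0$ for almost every $t \in \R$. Hence,
\[
 \int_\R \Delta(t) g(t) dt \ge \int_\R \Delta(t) \bigl(b(t) + b(t-1)\bigr) dt = \int_\R \bigl(\Delta(t) + \Delta(t+1)\bigr) b(t) dt .
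\]
However, $\chi(t) + \chi(t+1) = 0$, and so $\Delta(t) + \Delta(t+1) = 2 \sigma f(a + t)$. Thus, the right-hand side is equal to $2 \sigma w(a)$. It follows that $\sigma w(a) < \sigma \gamma$, as claimed.

\emph{Step 3.} By Lemma~\ref{lem:accretive}, for every $\eta > 0$,
\[
 \int_0^\ell \frac{|w - \gamma + \eta f| - |w - \gamma|}{\eta} \ge 0 .
\]
The absolute value of the integrand does not exceed $|f|$, which is $\ind_{E \cup E'}$ almost everywhere. By~\eqref{eq:opposite}, the integrand converges to $-1$ almost everywhere on $E$ as $\eta \to 0^+$. By the dominated convergence theorem, $|E'| - |E| \ge 0$, which contradicts~\eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Let $h \in \cH_n$, and suppose that $v = 0$ or $h$ has mean value zero. Assume first that $K$ is elementary, and let $0 < L < \pi/n$. The function $h(Lt)$ has period $2\pi/L > 2n$, and at most $2n$ jumps per period. We apply Theorem~\ref{thm:core} to this function and to the elementary kernel $k(t) = L K(-Lt)$. We obtain
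\[
 \|K * h - v\|_\infty \ge \biggl| \int_\R K(x - t) \chi(t/L) dt \biggr| \qquad \text{for every } x \in \R .
\]
As $L \to \pi/n$, the right-hand side converges to $|K * h_n(x)|$. Therefore, $\|K * h - v\|_\infty \ge M_n(K)$. This inequality is not affected by translations of $K$, and by Lemma~\ref{lem:approx} it extends to all integrable weakly bell-shaped functions $K$.
\end{proof}

\section{Proof of the theorem on fractional derivatives}
\label{sec:weyl}

In this final section we deduce Theorem~\ref{thm:weyl} from the results proved above.

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Let $a = \tfrac12 (r + \beta)$ and $b = \tfrac12 (r - \beta)$. By assumption, $a, b \ge 0$ and $a + b = r > 0$. For $\eta > 0$, let $K_\eta$ be the integrable function such that
\[
 \hat K_\eta(\xi) = (\eta + i\xi)^{-a} (\eta - i\xi)^{-b} .
\]

\emph{Step 1.} We claim that $K_\eta$ is weakly bell-shaped. The integer parts of $a$ and $b$ contribute a multiple of a finite convolution of the densities $\rho_\eta$ and $\rho_{-\eta}$. If $\vartheta \in (0,1)$, then $(\eta + i\xi)^{-\vartheta}$ is the Fourier transform of $t^{\vartheta - 1} e^{-\eta t} \ind_{(0,\infty)}(t) / \Gamma(\vartheta)$. This function is completely monotone on $(0,\infty)$, and so it is a mixture of the densities $\rho_p$ with $p > 0$. Similarly, the fractional part of $b$ contributes a mixture of $\rho_{-q}$ with $q > 0$. Since
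\[
 \rho_p * \rho_{-q} = \frac{q \rho_p + p \rho_{-q}}{p + q} ,
\]
the convolution of these two mixtures is absolutely monotone-then-completely monotone. The same is clearly true if one or both fractional parts are zero. Our claim follows from Theorem~\ref{thm:ks}.

\emph{Step 2.} Let $\Phi = \Phi_{r,\beta}$, and let $\Phi_\eta$ be equal to $K_\eta^\circ$ minus its mean value. Convolutions with $\Phi$ and $\Phi_\eta$ annihilate constants. For $j \ne 0$ they multiply $e^{ijx}$ by $(ij)^{-a} (-ij)^{-b}$ and by $\hat K_\eta(j)$, respectively. The ratio of the latter number to the former one is
\[
 \Bigl(1 + \frac{\eta}{ij}\Bigr)^{-a} \Bigl(1 - \frac{\eta}{ij}\Bigr)^{-b} .
\]
The multiplier $1/(ij)$ corresponds to convolution with the integrable function equal to $(\pi - t)/(2\pi)$ on $(0, 2\pi)$. We expand the above ratio into binomial series in the convolution algebra of measures on the circle. For small $\eta$ we obtain $\Phi_\eta = \Phi \cc \mu_\eta$, where $\mu_\eta$ is an invertible measure such that $\|\mu_\eta - \delta_0\| = O(\eta)$. Hence, $\Phi \in L^1$, and $\Phi_\eta$ converges to $\Phi$ in $L^1$ as $\eta \to 0^+$.

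\emph{Step 3.} If $h$ is bounded and has mean value zero, then $K_\eta * h = \Phi_\eta \cc h$ converges uniformly to $\Phi \cc h$. In particular, $M_n(K_\eta)$ converges to $M = \|\Phi \cc h_n\|_\infty$. We pass to the limit in Proposition~\ref{prop:upper} and in Theorem~\ref{thm:knots}, both applied to $K_\eta$. It follows that $\Phi$ and $M$ satisfy conditions~\ref{it:w1} and~\ref{it:w2} of Proposition~\ref{prop:widths}, with $V$ the space of constants. Condition~\ref{it:w3} is obvious. Finally,
\[
 \Phi \cc h_n(x) = \frac{4}{\pi n^r} \sum_{j = 0}^\infty \frac{\sin((2j+1)nx - \tfrac{\beta\pi}{2})}{(2j+1)^{r+1}} ,
\]
and the formula for the widths follows. When $r \ge 1$, every $\beta \in \R$ is congruent modulo $2$ to a number in $[-r, r]$, which proves the last assertion of the theorem.
\end{proof}

\end{document}
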